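# A Doubling Argument for the Sharp Phase Transition of Tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tube percolation, introduced by Kanazawa, Bobrowski, and Skraba, asks whether a topological sphere can travel to infinity through random plaquettes while keeping a bounded diameter. Their main theorem asserts that the transition is sharp: one-arm probabilities decay exponentially below the critical probability, and a mean-field bound holds above it.

We give a short argument based on a single exploration. It proves the mean-field bound exactly as stated. It also proves exponential decay below the threshold defined by the one-arm events.

To identify the two thresholds, the original proof uses a deterministic compactness statement. We show that this statement is false in general. We prove it for tubes that pass through lattice spheres at bounded intervals, and obtain the whole theorem for that class. For unrestricted tubes of dimension at least two, we do not prove that the two thresholds agree.

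## 1. Introduction

**Background.** In Bernoulli bond percolation, the probability that the origin is connected to distance $n$ decays exponentially throughout the subcritical phase. This *sharpness* of the phase transition was discovered by Menshikov [11] and by Aizenman and Barsky [1]. Shorter proofs were later found by Duminil-Copin and Tassion [5], by Duminil-Copin, Raoufi, and Tassion [4], and by Vanneuville [13].

Kanazawa, Bobrowski, and Skraba [8] replaced the point moving along open edges by a $(k-1)$-sphere moving along open $k$-plaquettes. Such a sphere sweeps out a *tube*. Tubes cannot be freely concatenated or shortened, so the usual arguments with clusters are unavailable.

The main theorem of that paper [8, Theorem 3.10] is a sharpness statement for tubes, and its proof has two parts. The probabilistic part averages the O'Donnell–Saks–Schramm–Servedio (OSSS) inequality [10] over $n$ algorithms, and solves the resulting differential inequalities with a calculus lemma from [4]. The topological part [8, Proposition 3.8] passes from arbitrarily long tubes to an infinite tube. Both halves of the theorem are deduced using both parts.

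**Our contribution.** The results are as follows; Section 3 contains the exact statements.

1. We prove the mean-field bound of [8, Theorem 3.10(2)] at full strength, with constant $2^{-k}$. The proof works with infinite tubes directly and needs no approximation or gluing.
2. For each fixed width, we prove that the one-arm event has a sharp threshold, which is [8, Proposition 6.1]. One algorithm gives the doubling inequality
$$(p-q)\,\theta_{w,2n}(q)\le 2^k\,\theta_{w,n}(p)^2,$$
and repeated squaring finishes the proof. The averaging, the calculus lemma, and the preliminary proof that the critical probability is less than one are all removed.
3. We give a counterexample to [8, Proposition 3.8]. We then prove that proposition, and hence the whole main theorem, for tubes that pass through lattice spheres at bounded intervals.

**These results fall short of the full theorem in one respect.** For unrestricted tubes with $k\ge2$, we prove exponential decay below the one-arm threshold, but not that this threshold equals the critical probability for infinite tubes. The counterexample does not disprove this equality. It does show that the argument for it in [8] is incomplete.

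**Related work.** The covariance inequality in Lemma 4.1 and its proof are due to O'Donnell, Saks, Schramm, and Servedio [10]. Decision trees were brought to the sharpness problem in [4]. Hutchcroft [7] applied the covariance form to cluster volumes, and Dewan and Muirhead [3] used a conditional form. Our rule for querying plaquettes is adapted from [8], as is the use of a directed graph on collars.

The closest predecessor of the doubling inequality is Vanneuville's comparison of arm events at two scales [13], whose proof uses the cluster structure of bond percolation. Iterating a quadratic inequality with summable changes of parameter is a familiar renormalization device; see, e.g., [12]. The counterexample uses a *stacking* in the sense of Louder and Wilton [9]. We construct it from binary expansions, in the way periodic orbits are ordered on the Lorenz template [2].

**Outline.** Section 2 recalls the model, and Section 3 states the results. Section 4 contains the entire sharpness argument. Section 5 examines the passage from long tubes to infinite tubes. Section 6 records the remaining questions.

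## 2. Preliminaries

Fix $1\le k\le d-1$. Distances are measured in the $\ell^\infty$-norm. We write $\Lambda_r:=[-r,r]^d$ and $\Lambda_o:=\Lambda_{1/2}$. The model and the events below are those of [8].

### 2.1. Plaquette Percolation Model and Tubes

A *$j$-plaquette* is a closed $j$-dimensional face of the unit cubical lattice in $\mathbb R^d$, and the *$j$-skeleton* is the union of all $j$-plaquettes. By a *plaquette* we mean a $k$-plaquette. Under $\mathbb P_p$, plaquettes are open independently with probability $p$. For a configuration $\eta$, let $|\eta|$ be the union of the $(k-1)$-skeleton and the open plaquettes.

**Definition 2.1 (Tubes).** A *tube* is a continuous map $\gamma$ from $\mathbb S^{k-1}\times[a,b]$ to the $k$-skeleton, where $a<b$, such that each time has a neighborhood $J$ with $\gamma$ injective on $\mathbb S^{k-1}\times J$. Its *sections* are the spheres $S_t:=\gamma(\mathbb S^{k-1}\times\{t\})$, and its *width* is $\sup_t\operatorname{diam}S_t$. We call $S_a$ and $S_b$ the *initial* and *terminal spheres*.

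An *infinite tube* is such a map on $\mathbb S^{k-1}\times[0,\infty)$ that has finite width and satisfies $\operatorname{dist}(o,S_t)\to\infty$. A finite or infinite tube is *open* if its image lies in $|\eta|$.

The next lemma is the only topological input to Section 4.

**Lemma 2.2.** *The points that a tube maps into relative interiors of plaquettes are dense in its domain. In particular, an open tube lies in the union of the open plaquettes.*

*Proof.* Otherwise, by Baire's theorem, a nonempty open subset of a $k$-manifold would be mapped continuously and injectively into one $(k-1)$-plaquette. This contradicts invariance of domain. The second statement follows because any union of plaquettes is a closed set. ∎

### 2.2. Tube Percolation and One-Arm Events

Let $\mathcal T$ be the event that some infinite open tube has initial sphere meeting $\Lambda_o$. It is the projection of a Borel set of pairs $(\eta,\gamma)$, so it is measurable for the completion of $\mathbb P_p$. Set
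$$\theta^{\rm tube}(p):=\mathbb P_p(\mathcal T),\qquad p_c^{\rm tube}:=\inf\{p\mid\theta^{\rm tube}(p)>0\}.$$

For $w>0$ and an integer $n>w+1/2$, let $\mathcal T_{w,n}$ be the event that some open tube of width at most $w$ has initial sphere meeting $\Lambda_o$ and terminal sphere meeting $\partial\Lambda_n$. Such a tube starts in the interior of $\Lambda_n$ and may be stopped when it first meets $\partial\Lambda_n$. Hence $\mathcal T_{w,n}$ decreases in $n$ and depends only on the plaquettes contained in $\Lambda_n$. Set
$$\theta_{w,n}(p):=\mathbb P_p(\mathcal T_{w,n}),\qquad\theta_w(p):=\lim_{n\to\infty}\theta_{w,n}(p),$$
$$p_c(w):=\inf\{p\mid\theta_w(p)>0\},\qquad p_c^{\rm arm}:=\inf_{w>0}p_c(w),$$
with the convention $\inf\emptyset=1$. An infinite tube provides arms of every length, so $p_c^{\rm arm}\le p_c^{\rm tube}$.

## 3. Main Results

Theorem 3.10 of [8] consists of the following two assertions.

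- **(A)** If $p<p_c^{\rm tube}$ and $w>0$, then there is $c>0$ such that $\theta_{w,n}(p)\le e^{-cn}$ for all integers $n>w+1/2$.
- **(B)** There is $\kappa>0$ such that $\theta^{\rm tube}(p)\ge\kappa(p-p_c^{\rm tube})$ for all $p>p_c^{\rm tube}$.

### Sharp Threshold and Mean-Field Bound

**Theorem 3.1.** *Let $1\le k\le d-1$.*

1. *Let $w>0$. If $p<p_c(w)$, then there is $c>0$ such that $\theta_{w,n}(p)\le e^{-cn}$ for all integers $n>w+1/2$. If $p>p_c(w)$, then $\theta_w(p)\ge2^{-k-2}(p-p_c(w))$.*
2. *If $p>p_c^{\rm tube}$, then $\theta^{\rm tube}(p)\ge2^{-k}(p-p_c^{\rm tube})$.*

Part (2) is (B). Part (1) gives (A) for all $p<p_c^{\rm arm}$. Consequently, (A) in full is equivalent to
$$p_c^{\rm arm}=p_c^{\rm tube}.\tag{3.1}$$

*Remark 3.2.* Equality (3.1) holds for $k=1$. Indeed, on $\bigcap_n\mathcal T_{w,n}$ the origin lies in an infinite open cluster. As observed in [8], two points following each other at unit distance along an infinite self-avoiding open path form an infinite tube.

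### From Long Tubes to Infinite Tubes

In [8], equality (3.1) is obtained from the deterministic identity
$$\mathcal T=\bigcup_{w>0}\bigcap_n\mathcal T_{w,n},\tag{3.2}$$
stated there as Proposition 3.8. This identity can fail.

**Proposition 3.3.** *Let $k=2$ and $d\ge28$. There is a configuration that belongs to $\mathcal T_{2,n}$ for every $n\ge3$ and contains no infinite open tube.*

The identity does hold for the following class of tubes, which is modeled on the discretized tubes of [8, Section 5].

**Definition 3.4 (Mesh).** A section is *discrete* if it is a union of $(k-1)$-plaquettes. The *mesh* of a tube $\gamma$ is the supremum of $\operatorname{diam}\gamma(\mathbb S^{k-1}\times[s,t])$ over all $s\le t$ such that no section $S_u$ with $s<u<t$ is discrete.

Taking $s=t$ shows that the mesh is at least the width. For example, the straight pipe $\partial[0,1]^k\times[0,\infty)$ has mesh one.

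**Theorem 3.5.** *Let $1\le k\le d-1$, and replace width by mesh in the definitions of infinite tubes and of $\mathcal T_{w,n}$. Then (3.2), (A), and (B) hold.*

This replacement can only increase the critical probability. Thus one-arm probabilities for bounded mesh decay exponentially at every $p$ below the original $p_c^{\rm tube}$.

## 4. Sharp Threshold for Tubular One-Arm Events

This section proves Theorem 3.1. For an increasing event $B$, let $\operatorname{Piv}_Q(B)$ be the event that changing the state of $Q$ changes whether $B$ occurs. In the lemmas below, $0<p<1$.

### 4.1. The OSSS Inequality for Two Events

An *algorithm* on a finite set $E$ of bits queries distinct bits one at a time. The answers so far determine whether it stops and, if not, which bit it queries next. It *determines* an event $A$ if the answers at stopping decide whether $A$ occurs.

**Lemma 4.1** (OSSS [10]). *Let $A,B\subset\{0,1\}^E$, with $B$ increasing. For any algorithm that determines $A$,*
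$$\mathbb P_p(A\cap B)-\mathbb P_p(A)\mathbb P_p(B)\le p(1-p)\sum_{Q\in E}\mathbb P_p(Q\text{ is queried})\,\mathbb P_p(\operatorname{Piv}_Q(B)).$$

*Proof.* Let $\xi,\zeta$ be independent with law $\mathbb P_p$, and let $Q_1,\dots,Q_\tau$ be the queries on input $\xi$. For $t\le\tau$, let $\xi^t$ agree with $\zeta$ on $Q_1,\dots,Q_t$ and with $\xi$ elsewhere. Given the first $t$ answers, $\xi^t$ has law $\mathbb P_p$, because it consists of unread bits. In particular, $\xi^\tau$ has law $\mathbb P_p$ and is independent of $\{\xi\in A\}$. The left-hand side is therefore
$$\mathbb P(\xi\in A,\ \xi^0\in B)-\mathbb P(\xi\in A,\ \xi^\tau\in B)\le\sum_{t\ge1}\mathbb P(t\le\tau,\ \xi^{t-1}\in B,\ \xi^t\notin B).$$
Condition on the first $t-1$ answers, and suppose that they lead to the query $Q_t=Q$. Then $\xi^t$ is obtained from $\xi^{t-1}$ by resampling $Q$. This step exits $B$ with probability $p(1-p)\mathbb P_p(\operatorname{Piv}_Q(B))$. Summing over $t$ and $Q$ proves the lemma. ∎

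**Lemma 4.2** (Margulis–Russo; see [6, Section 2.4]). *For every increasing event $B$,*
$$\liminf_{\varepsilon\downarrow0}\frac{\mathbb P_{p+\varepsilon}(B)-\mathbb P_p(B)}{\varepsilon}\ge\sum_Q\mathbb P_p(\operatorname{Piv}_Q(B)).$$

Here $B$ may depend on infinitely many plaquettes. This case follows from the usual formula by raising the parameter only on a finite set of plaquettes, and then letting that set grow.

### 4.2. Algorithm for Theorem 3.1

Fix $n\in\mathbb N$, and let $\Gamma$ be one of the following two families:

- **(a)** the tubes of width at most $w$ whose terminal sphere meets $\partial\Lambda_{2n}$, where $n>w+1/2$;
- **(b)** the infinite tubes.

Each family is closed under discarding an initial time interval. In each family, the sections of a tube are eventually disjoint from $\Lambda_n$.

For $x\in\mathbb Z^d$, let $A_x$ be the event that an open tube in $\Gamma$ has initial sphere meeting $x+\Lambda_o$. Thus $A_o=\mathcal T_{w,2n}$ in case (a), and $A_o=\mathcal T$ in case (b). Let $A_Q$ be the union of the events $A_x$ over the $2^k$ vertices $x$ of a plaquette $Q$. For $Q\subset\Lambda_n$, translation invariance gives
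$$\mathbb P_p(A_Q)\le\begin{cases}2^k\,\theta_{w,n}(p)&\text{in case (a),}\\2^k\,\theta^{\rm tube}(p)&\text{in case (b).}\end{cases}\tag{4.1}$$
In case (a), we used that a tube from $x+\Lambda_o$ to $\partial\Lambda_{2n}$ must meet $x+\partial\Lambda_n$ when $x\in\Lambda_n$.

Write $\mathbb P_p^n$ for conditional probability given the states of all plaquettes not contained in $\Lambda_n$.

**Lemma 4.3.** *In both cases, for every increasing event $B$,*
$$\mathbb P_p^n(A_o\cap B)-\mathbb P_p^n(A_o)\,\mathbb P_p^n(B)\le\frac14\sum_{Q\subset\Lambda_n}\mathbb P_p^n(A_Q)\,\mathbb P_p^n(\operatorname{Piv}_Q(B)).$$

*Proof.* The plaquettes not contained in $\Lambda_n$ are known from the start. At each stage, let $W$ be the union of the plaquettes known to be open, and let $U\subset\Lambda_n$ be the union of those whose state is unknown. Use the following rule:

> Query the first unknown plaquette, in a fixed order, that meets the initial sphere of a tube in $\Gamma$ lying in $W$. If there is none, stop.

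A plaquette $Q$ is covered by the boxes $x+\Lambda_o$ centered at its vertices. Hence $Q$ is queried only if $A_Q$ occurs.

We claim that, when the algorithm stops, every open $\gamma\in\Gamma$ lies in $W$. By Lemma 2.2, it lies in $W\cup U$. Suppose that it meets $U$. Since $U$ is a compact subset of $\Lambda_n$, there is a last time $t$ with $S_t\cap U\ne\emptyset$, and $t$ is not the terminal time. All later sections lie in $W$, and so does $S_t$, because $W$ is closed. The part of $\gamma$ from time $t$ onward then calls for a further query, a contradiction.

Thus the algorithm determines $A_o$. Apply Lemma 4.1 and $p(1-p)\le1/4$. ∎

### 4.3. Proof of Theorem 3.1(1)

Apply Lemma 4.3 in case (a) with $B=\mathcal T_{w,n}$. This event contains $A_o$ and depends only on the plaquettes in $\Lambda_n$. Taking expectations and using (4.1) and Lemma 4.2, we get
$$\theta_{w,2n}\,(1-\theta_{w,n})\le2^{k-2}\,\theta_{w,n}\,\theta_{w,n}'.$$
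Hence $\theta_{w,2n}\le\theta_{w,n}^2+2^{k-3}(\theta_{w,n}^2)'$. Integrating over $[q,p]$ and using monotonicity gives
$$(p-q)\,\theta_{w,2n}(q)\le2^k\,\theta_{w,n}(p)^2\qquad(0\le q<p\le1,\ n>w+1/2).\tag{4.2}$$

Now suppose that
$$2^{k+2}\,\theta_w(p)<p-q=:\varepsilon.\tag{4.3}$$
Choose an integer $m>w+1/2$ with $2^{k+2}\theta_{w,m}(p)<\varepsilon$, and put
$$b_i:=\frac{2^{k+i+2}}{\varepsilon}\,\theta_{w,2^im}(q+2^{-i}\varepsilon),\qquad i\ge0.$$
Then $b_0<1$, and (4.2) gives $b_{i+1}\le b_i^2$. For $2^im\le n<2^{i+1}m$, it follows that
$$\theta_{w,n}(q)\le b_i\le b_0^{2^i}\le b_0^{\,n/(2m)}.$$
For the finitely many $n$ with $w+1/2<n<m$, we have $\theta_{w,n}(q)<1$, since all plaquettes in $\Lambda_n$ may be closed. Thus (4.3) implies that $\theta_{w,n}(q)\le e^{-cn}$ for some $c>0$ and all $n>w+1/2$.

If $q<p_c(w)$, then (4.3) holds for any $p\in(q,p_c(w))$, which proves the first assertion. If $p_c(w)<q<p$, then $\theta_w(q)>0$, so (4.3) fails. Letting $q\downarrow p_c(w)$ proves the second. ∎

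### 4.4. Proof of Theorem 3.1(2)

Write $\theta:=\theta^{\rm tube}$ and $I(p):=\sum_Q\mathbb P_p(\operatorname{Piv}_Q(\mathcal T))$. We first show that
$$1-\theta(p)\le2^{k-2}I(p)\qquad\text{for }p_c^{\rm tube}<p<1.\tag{4.4}$$
We may assume that $I(p)<\infty$. Apply Lemma 4.3 in case (b) with $B=\mathcal T$, take expectations, and let $n\to\infty$.

By backward martingale convergence and Kolmogorov's zero-one law, $\mathbb P_p^n(C)\to\mathbb P_p(C)$ almost surely for every event $C$. The expectation of the summand indexed by $Q$ is at most $\mathbb P_p(\operatorname{Piv}_Q(\mathcal T))$, which is summable. Dominated convergence and (4.1) therefore give
$$\theta(p)-\theta(p)^2\le2^{k-2}\,\theta(p)\,I(p).$$
Dividing by $\theta(p)>0$ proves (4.4).

The function $\theta$ is nondecreasing, so it is differentiable almost everywhere, and its increments dominate the integral of its derivative. By Lemma 4.2 and (4.4), for $p>p_c^{\rm tube}$,
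$$2^{k-2}\theta(p)\ge\int_{p_c^{\rm tube}}^p(1-\theta(s))\,ds\ge(p-p_c^{\rm tube})-\theta(p).$$
Since $1+2^{k-2}\le2^k$, the result follows. ∎

## 5. Tubular One-Arm Events and Tube Percolation

This section proves Theorem 3.5 and Proposition 3.3.

### 5.1. Collars

In [8], collars are parametrized tubes taken up to isotopy. For gluing, it is enough to remember the set from which the sphere arrives.

**Definition 5.1 (Collar).** Let $S_t$ be a discrete section of a tube $\gamma$, where $t$ is an interior time. Choose $\varepsilon>0$ so that $\gamma$ is injective on $\mathbb S^{k-1}\times[t-\varepsilon,t+\varepsilon]$, and let
$$P:=\gamma(\mathbb S^{k-1}\times[t-\varepsilon,t]).$$
The *collar* of $\gamma$ at $t$ consists of $S_t$ and the germ of $P$ along $S_t$. Here two sets have the same germ if they agree in a neighborhood of $S_t$. The germ does not depend on $\varepsilon$.

**Lemma 5.2.**

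1. *Each discrete sphere carries only finitely many collars.*
2. *If $\gamma$ at time $t$ and $\gamma'$ at time $t'$ have the same collar, then $\gamma$ up to time $t$, followed by a reparametrization of $\gamma'$ from time $t'$, is a tube.*

*Proof.* (1) Let $N_r$ be the open $r$-neighborhood of the sphere $S$, and let $Y$ be the union of the relative interiors of all plaquettes. For $r\le1$, the set $Y\cap N_r$ is a union of at most $L$ convex sets, where $L$ depends only on $S$. Each is the intersection of the relative interior of a plaquette with the $r$-neighborhood of a $(k-1)$-plaquette of $S$.

Let $P$ represent a collar at $S=S_t$. For small $r$, the set $Y\cap N_r$ misses both $S_{t-\varepsilon}$ and $S_t$. By invariance of domain, its closed subset $P\cap Y\cap N_r$ is then also relatively open, and hence is a union of some of the convex sets. By Lemma 2.2, the closure of this union in $N_r$ is $P\cap N_r$. One value of $r$ serves for any finite list of collars, so there are at most $2^L$ collars.

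(2) Reparametrize $\gamma'$ by a time shift and by the homeomorphism $\gamma'(\cdot,t')^{-1}\circ\gamma(\cdot,t)$ of $\mathbb S^{k-1}$. The concatenation is then continuous. Let $P'$ represent the collar of $\gamma'$. The sections of $\gamma$ just before the junction lie in $P'$, whereas those of $\gamma'$ just after it miss $P'$. This gives injectivity near the junction. ∎

### 5.2. Proof of Theorem 3.5

All events and thresholds in this proof are defined using mesh. Section 4 used only two properties of width: it bounds the diameters of sections, and it does not increase under lattice translations or restriction in time. Mesh has both properties, so Theorem 3.1 remains valid. It therefore suffices to prove that $\bigcap_n\mathcal T_{w,n}\subset\mathcal T$.

Fix a configuration in $\bigcap_n\mathcal T_{w,n}$. Form a directed graph whose vertices are a root and all collars with spheres of diameter at most $w$. Draw an edge $\Delta\to\Delta'$ if an open tube $\gamma$ of mesh at most $w$ has these collars at times $s<t$, and
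$$\operatorname{diam}\gamma(\mathbb S^{k-1}\times[s,t])\le2w+2.$$
Edges from the root are defined in the same way, except that $s$ is the initial time and $S_s$ meets $\Lambda_o$. By Lemma 5.2(1), only finitely many vertices have spheres meeting a given bounded set. In particular, all out-degrees are finite.

Take a tube witnessing $\mathcal T_{w,n}$ with $n$ large. Cut its time interval successively into intervals whose images have diameter exactly $w+1$, followed by a remainder whose image has smaller diameter. This procedure ends by uniform continuity. By the definition of mesh, each full interval has a discrete section at an interior time. Choosing one in each interval gives a directed path from the root to a collar within distance $2w+2$ of $\partial\Lambda_n$.

Hence infinitely many vertices are reachable from the root. Kőnig's lemma gives an infinite directed path from the root with distinct vertices. Glue the corresponding pieces by Lemma 5.2(2), allotting unit time to each. The junctions are discrete, so the mesh is at most $w$. The collars are distinct and the pieces have bounded diameter, so the sections tend to infinity. Thus $\mathcal T$ occurs. ∎

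### 5.3. Proof of Proposition 3.3

We construct a complex in which a loop must halve its length at each step. Long loops can then travel far, but no loop can travel forever.

*Step 1: The complex.* Let $G$ be the graph with one vertex and two oriented loops $a,b$. Let $\phi\colon G\to G$ be the Thue–Morse map $a\mapsto ab$, $b\mapsto ba$, run at constant speed. It is locally injective, since $ab$ and $ba$ differ in both their first and their last letters.

Form $X$ from the cylinders $X_j:=G\times[j,j+1]$, $j\ge0$, by identifying $(y,j)\in X_j$ with $(\phi(y),j)\in X_{j-1}$ for $j\ge1$. The formulas
$$\ell(y,s):=s,\qquad\rho(y,s):=\phi^j(y)\qquad\text{for }(y,s)\in X_j$$
define continuous maps $\ell\colon X\to[0,\infty)$ and $\rho\colon X\to G$.

*Step 2: Embedding in the lattice.* Let $C:=\ell^{-1}([2/3,4/3])$. Its ends $G^-$ and $G^+$ are copies of $G$, and $X$ is a chain of copies of $C$ alternating with product cylinders.

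At each of the heights $2/3$, $1$, and $4/3$, cut both loops into three equal edges. The vertical segments through the resulting vertices divide $C$ into six embedded quadrilaterals and six embedded pentagons. Coning each from its center triangulates $C$ with $27$ vertices, and the two ends receive the same triangulation. Identify $C$, through $x\mapsto x/\sum_ix_i$, with
$$\{x\in[0,1]^{27}\mid\max_ix_i=1,\text{ and the support of }x\text{ is a simplex of }C\}.$$
Each triangle becomes three $2$-plaquettes.

Let $\sigma$ be the coordinate permutation exchanging corresponding vertices of $G^-$ and $G^+$. Then
$$\bigcup_{j\ge1}\bigl(\sigma^jC\times\{j\}\bigr)\ \cup\ \bigcup_{j\ge0}\bigl(\sigma^jG^+\times[j,j+1]\bigr)\subset[0,1]^{27}\times[0,\infty)$$
is a union of $2$-plaquettes homeomorphic to $X$. Its last coordinate differs from $\ell$ by at most $1/3$. Identify it with $X$, regard $\mathbb R^{28}$ as a coordinate subspace of $\mathbb R^d$, and open exactly the plaquettes of $X$. By Lemma 2.2, all open tubes lie in $X$.

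*Step 3: Arbitrarily long tubes.* Fix $n\ge1$ and let $N:=2^n$. Let $c\colon\mathbb R/N\mathbb Z\to G$ traverse $a$ once at constant speed, starting at the vertex, and put $f:=\phi^n\circ c$. On $[i,i+1]$, the map $f$ traverses a letter $u_i$, where we encode $a,b$ by $0,1$.

The two halves $\phi^{n-1}(a)$ and $\phi^{n-1}(b)$ of the word $\phi^n(a)$ begin with different letters. Hence $(u_i)$ has least period $N$, and the numbers
$$h(i):=\sum_{r\ge0}2^{-r-1}u_{i+r}\in[0,1],\qquad i\in\mathbb Z/N\mathbb Z,$$
are distinct. Extend $h$ linearly between integers. If $i\ne j$ and $u_i=u_j$, then the relation $h(i+1)=2h(i)-u_i$ gives
$$h(i+s)-h(j+s)=(1+s)\,(h(i)-h(j))\ne0\qquad(0\le s\le1).$$
Thus $h(x)\ne h(x')$ whenever $x\ne x'$ and $f(x)=f(x')$. These pairs form a compact set, because $f$ is locally injective. Hence $|h(x)-h(x')|\ge\delta$ for all of them, with some $\delta>0$.

Define continuous maps into $X$ by
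$$F(x,s):=(\phi^{n-j}(c(x)),s)\in X_j\qquad(j\le s\le j+1,\ 0\le j\le n),$$
$$\gamma_n(x,t):=F(x,t+h(x))\qquad(0\le t\le n).$$
If $\gamma_n(x,t)=\gamma_n(x',t')$, then applying $\rho$ and $\ell$ gives $f(x)=f(x')$ and $h(x)-h(x')=t'-t$. When $|t-t'|<\delta$, this forces $(x,t)=(x',t')$. So $\gamma_n$ is an open tube.

Its section at time $t$ lies in $\ell^{-1}([t,t+1])$, so its width is at most $2$. The initial loops all lie in one bounded set. After a lattice translation of the configuration, infinitely many of them meet $\Lambda_o$. Then $\mathcal T_{2,m}$ occurs for every $m\ge3$.

*Step 4: No infinite tube.* Suppose that $\gamma$ is an infinite tube in $X$. For all large $j$, the set $Z:=(\ell\circ\gamma)^{-1}(j+1/2)$ is nonempty, compact, and disjoint from $\mathbb S^1\times\{0\}$.

We check that $Z$ is a $1$-manifold. Let $D$ be a closed disc around $z\in Z$ on which $\gamma$ is injective. Choose a small product neighborhood $V$ of $\gamma(z)$ in $G\times(j,j+1)$ that misses $\gamma(\partial D)$. It is a book with two or four pages, bound along a vertical segment through $\gamma(z)$.

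By invariance of domain, each open page is contained in $\gamma(D)$ or disjoint from it, and the binding has nowhere dense preimage in $D$. Hence $\gamma(D)\cap V$ consists of the binding and some of the pages. It is homeomorphic to an open subset of the plane, so it has exactly two pages. Thus $Z$ is an arc near $z$.

Let $Z_0$ be a component of $Z$; it is a simple closed curve. The loop $\gamma|_{Z_0}$ is locally injective in $G\times\{j+1/2\}$, so it spells a nonempty cyclically reduced word. Since $\phi$ is locally injective and doubles lengths, $\rho\circ\gamma|_{Z_0}$ spells a cyclically reduced word of length at least $2^j$.

In particular, $Z_0$ is not contractible in $\mathbb S^1\times[0,\infty)$. Being simple, it is homotopic to the boundary circle, up to orientation. The conjugacy class of the fixed loop $\rho\circ\gamma(\cdot,0)$ in the free group $\pi_1(G)$ therefore has cyclically reduced length at least $2^j$ for all large $j$. This is impossible. ∎

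*Remark 5.3.* The affected step in [8] is the passage from join to reachability in Lemma 5.6. There, a section is moved into the $(k-1)$-skeleton by shifting its points through different amounts of time, and the result is taken to be an embedded sphere. A tube is only guaranteed to be injective on short time intervals, so this need not hold. By Theorem 3.5, the tubes $\gamma_n$ cannot be replaced by open tubes of uniformly bounded mesh.

## 6. Discussion

One exploration suffices for both the mean-field bound and the sharp threshold at each width. What remains of [8, Theorem 3.10] is exactly the equality (3.1) for $k\ge2$. We close with two questions about it.

1. Does (3.2) hold up to a $\mathbb P_p$-null set? Proposition 3.3 concerns a single configuration and does not exclude this. A positive answer, together with Theorem 3.1, would give (A) in full.
2. Does (3.2) hold for every configuration when $k=d-1$, and in particular for loops in $\mathbb R^3$? Our counterexample uses extra dimensions to embed $X$.
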